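# Unbounded Robin–Neumann gaps for planar domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rudnick, Wigman and Yesha asked whether the differences between the Robin and Neumann eigenvalues of a planar domain can be unbounded. We show that they can, and that they can grow like a power of the index $n$. For the quarter ellipse $\{x^2/2+y^2<1,\ x,y>0\}$ they reach order $n^{1/10}$. For a Baire-generic circular annulus they exceed $n^{1/18}/\log^2 n$ infinitely often.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded domain with piecewise smooth boundary. For $\sigma\ge0$, let $\lambda_1(\sigma)\le\lambda_2(\sigma)\le\cdots$ be the eigenvalues of
$$-\Delta u=\lambda u\ \text{ in }\Omega,\qquad \partial_{\mathbf n}u+\sigma u=0\ \text{ on }\partial\Omega .$$
The *Robin–Neumann gaps* are $d_n(\sigma)=\lambda_n(\sigma)-\lambda_n(0)$. Rudnick, Wigman and Yesha asked [RWY, Question 1.5]:

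> Are there planar domains where the differences $d_n(\sigma)$ are unbounded?

**Previous results.**

- The gaps have mean value $2\sigma|\partial\Omega|/|\Omega|$ [RWY]. Frank and Larson [FL] extended this to Lipschitz sets.
- For smooth domains $d_n=O(n^{1/3})$, and for the disc $d_n=O(n^{1/3-1/990})$. For smooth star-shaped domains $d_n$ is bounded below by a positive constant [RWY].
- The gaps are bounded for rectangles [RWY], the equilateral triangle [RW2] and compact metric graphs [BSS].
- They are unbounded for the hemisphere [RW1], where the Neumann spectrum consists of widely separated eigenvalues of high multiplicity.

To my knowledge, no lower bound tending to infinity was known for any planar domain in this class. We answer the question with two kinds of examples. The first is explicit and convex.

**Theorem A.** *Let $\alpha\in(0,\pi/2)$ be a rational multiple of $\pi$, and let $\Omega$ be the quarter ellipse*
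$$\{(x,y):\ x,y>0,\ \ x^2\cos^2\alpha+y^2\cot^2\alpha<1\}.$$
*There is $c(\alpha)>0$ such that, for every $\sigma>0$ and all sufficiently large $m$,*
$$\max_{n\le m}d_n(\sigma)\ \ge\ c(\alpha)\,\sigma^{2/5}m^{1/10}.$$

The second has real-analytic boundary.

**Theorem B.** *There is a dense $G_\delta$ set of $R\in(1,\infty)$ such that, for the annulus $\{1<|z|<R\}$ and every $\sigma>0$,*
$$d_n(\sigma)>n^{1/18}/\log^2n\quad\text{for infinitely many }n.$$

By scaling, Theorem B covers discs with suitable, arbitrarily small, concentric holes. The disc itself, which [RWY] suggest as a candidate, is not settled here. We do not claim that the exponents are sharp.

**Method.** As on the hemisphere, modes concentrated near the boundary move quickly as $\sigma$ increases. In the plane one fast mode is not enough. It crosses many slow eigenvalues, and after reordering its displacement is shared among them. We need many fast modes at one energy, and a bound for all the other eigenvalues near that energy.

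One step of our approach, averaging along a progression, draws on the work of Galkovskii and Nazarov [GN] on ordinary differential operators perturbed by a measure. They evaluate the change of the spectrum along an arithmetic progression of frequencies and take Cesàro means. The non-resonant oscillations average out, while an atom at the midpoint resonates with the progression and survives.

The Robin condition is also a perturbation by a measure. After separation of variables, the minor axis of an ellipse becomes an atom at the midpoint of the angular interval. We find a progression along which it produces a large spectral shift, and we show that the rest of the spectrum has bounded Cesàro mean density along that progression. For annuli we average over a deformation that preserves the resonance, in the spirit of Hassell [Ha]. No theorem from [GN] or [Ha] is used. The passage from eigenvalues to lattice points follows the pattern of [CdV].

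We use $\ll$, $\gg$ and $\asymp$ in the usual way. *Frequencies* are the numbers $\sqrt{\lambda_n(0)}$, counted with multiplicity.

## 2. Two counting lemmas

Fix $\sigma>0$ and define the spectral shift
$$\xi(\lambda)=\#\{n:\lambda_n(0)<\lambda\}-\#\{n:\lambda_n(\sigma)<\lambda\}=\#\{n:\lambda_n(0)<\lambda\le\lambda_n(\sigma)\}.$$

**Lemma 1.** *Let $J,M,W>0$. Suppose that $\xi\ge J$ on $[\Lambda,\Lambda+W]$, and that this interval contains at most $M$ Neumann eigenvalues. Then some $n$ with $\lambda_n(0)\le\Lambda+W$ satisfies $d_n\ge\frac W2\min(1,J/M)$.*

*Proof.* Let $\mathcal S$ be the set of $n$ for which $(\lambda_n(0),\lambda_n(\sigma)]$ meets the upper half of the interval. Integrating $\xi$ over that half gives $\sum_{n\in\mathcal S}d_n\ge JW/2$. If $d_n<W/2$ for all $n\in\mathcal S$, then all these $\lambda_n(0)$ lie in the interval, so $|\mathcal S|\le M$. ∎

The next lemma uses Huxley's method of determinants and duality [Hu]. We include the proof because we need uniformity in the curvature.

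**Lemma 2.** *Let $f$ be $C^2$ on an interval $\mathcal I$ of length $\ell$, with $|f'|\le1$ and $\rho\le|f''|\le C_0\rho$, where $\rho\ge1/C_0$. Let $Q\ge2$ and $0<\delta\le1$. The number of $(N,u,v)\in\mathbb Z^3$ with*
$$Q\le N\le2Q,\qquad u/N\in\mathcal I,\qquad|v-Nf(u/N)|\le\delta$$
*is*
$$\ll_{C_0}\ \delta\ell Q^2+\big(Q^{3/2}(\delta/\rho)^{1/2}+Q\big)\log^2Q .$$

*Proof.* Assume $f''>0$. Since $\rho\ell\le2$ and $\rho\gg1$, the numbers $\ell$, $\rho^{1/3}\ell$ and $\rho^{2/3}\ell$ are $O(1)$. Put $\varepsilon=\delta/Q$ and $w=(\varepsilon/\rho)^{1/2}$. Each triple gives a point $(x,y)=(u/N,v/N)$ with $|y-f(x)|\le\varepsilon$.

Partition $\mathcal I$ into cells of length $w$, the last possibly shorter. The *rank* of a cell is the dimension spanned by the triples whose $x$ lies in it.

We use the following standard fact. A convex body in $\mathbb R^d$ containing $d+1$ affinely independent points of a lattice contains $O_d(\text{volume}/\text{covolume})$ of its points. This follows by triangulating their convex hull. All bodies below contain the origin.

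*Rank 3.* If the cell has length $w'$ and contains $x_0$, its triples lie in the box
$$|N|\le2Q,\quad|u-Nx_0|\le2Qw',\quad|v-Nf(x_0)-(u-Nx_0)f'(x_0)|\le(1+C_0)\delta .$$
Its volume is $O(\delta w'Q^2)$. These cells therefore contribute $O(\delta\ell Q^2)$.

*Rank 1.* The triples are multiples of a primitive triple with first coordinate $m\ge1$, so there are at most $2Q/m$ of them. Consider the cells with $R\le m<2R$, and keep every fourth one.

Three kept cells give points with $x_1<x_2<x_3$, at mutual distances at least $3w$. The determinant with rows $(1,x_r,y_r)$ differs by at most $2\varepsilon(x_3-x_1)$ from
$$\tfrac12f''(\tilde x)(x_2-x_1)(x_3-x_2)(x_3-x_1)$$
for some $\tilde x\in\mathcal I$. Hence it is nonzero and $O(\rho(x_3-x_1)^3)$. By rationality its modulus is at least $(2R)^{-3}$. Thus $x_3-x_1\gg\ell/R$, and there are $O(R)$ such cells. Summing over dyadic $R\le2Q$ gives $O(Q\log Q)$ triples.

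*Rank 2, points on a vertical line.* Write the common abscissa in lowest terms as $u_0/m$. The triples are $(tm,tu_0,v)$, with $(t,v)$ in a parallelogram of area $O(\delta Q/m)$. The interval $\mathcal I$ contains $O(R^2\ell+1)$ fractions with $R\le m<2R$. Summing over dyadic $R\le2Q$ gives $O(\delta\ell Q^2+Q)$ triples.

*Rank 2, points on another line.* Write the line as $y=L(x)=(m_1x+m_2)/m$, with $m\ge1$ and $\gcd(m,m_1,m_2)=1$. Let $x'<x''$ be the extreme abscissae of the points in the cell, and call $x'$ its *base point*. The pairs $(N,u)$ lie in a sublattice of $\mathbb Z^2$ of index $m$, so the cell has $O(Q^2(x''-x')/m)$ triples.

Sort these cells into dyadic classes $R\le m<2R$, $\Delta\le x''-x'<2\Delta$. We have $Q^{-2}\ll\Delta\ll1$ and $R\ll Q^2$, so there are $O(\log^2Q)$ classes. Fix one, and note that $\Delta\le w$.

The mean value theorem gives
$$|L'-f'(x')|\le2\varepsilon/\Delta+C_0\rho w\ll\varepsilon/\Delta .$$
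Put $S=Cw^2/\Delta$ with $C$ large. Taylor's formula shows that
$$\varepsilon<f(x)-L(x)\ll\rho(x-x')^2\qquad\text{for }x\in\mathcal I,\ |x-x'|\ge S .$$

Take three cells with $S$-separated base points $x_1<x_2<x_3$ and lines $L_1,L_2,L_3$. At $x_r$, the line $L_r$ lies strictly above the other two. So none of them is a convex combination of the others, and the determinant with rows $(1,L_r',L_r(0))$ is nonzero. Its modulus is therefore at least $(2R)^{-3}$.

This determinant is unchanged when $L_r(0)$ is replaced by $L_r(x_2)$. The slopes differ by $O(\rho(x_3-x_1))$, and the values at $x_2$ differ by $O(\rho(x_3-x_1)^2)$. Hence $R^{-3}\ll\rho^2(x_3-x_1)^3$, and $x_3-x_1\gg\ell/R$.

A maximal $S$-separated set of base points thus has $O(R)$ elements. The class has $O(RS/w)=O(Rw/\Delta)$ cells, each with $O(Q^2\Delta/R)$ triples. It contributes $O(Q^2w)=O(Q^{3/2}(\delta/\rho)^{1/2})$. ∎

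## 3. The spectrum of the quarter ellipse

In Sections 3–5, implied constants depend only on $\alpha$. The meaning of "large" may also depend on $\sigma$.

### Separation of variables

Put $b=\tan\alpha=\sinh\mu_0$ and $e_1=\cosh^2\mu_0$. The map $x+\mathrm iy=\sin(\theta+\mathrm i\mu)$ takes the rectangle $(0,\pi/2)\times(0,\mu_0)$ conformally onto $\Omega$. It preserves the Dirichlet integral and identifies the two $H^1$ spaces. Its Jacobian is $\cosh^2\mu-\sin^2\theta$. On the side $\theta=0$, arc length is $\cosh\mu\,d\mu\ge d\mu$.

Let $A_0(k,s)<A_1(k,s)<\cdots$ be the eigenvalues of
$$-\partial_\theta^2+k^2\sin^2\theta\ \text{ on }(0,\pi/2),\qquad u'(0)=su(0),\quad u'(\pi/2)=0 .$$
Let $-B_0(k)<-B_1(k)<\cdots$ be the Neumann eigenvalues of $-\partial_\mu^2-k^2\cosh^2\mu$ on $(0,\mu_0)$.

The number of eigenvalues $\lambda_n(\sigma)$ below $k^2$ is the negative index of the form
$$\int_\Omega(|\nabla u|^2-k^2|u|^2)+\sigma\int_{\partial\Omega}|u|^2 .$$
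Replacing the boundary term by $\sigma\int|u(0,\mu)|^2d\mu$ decreases the form. The resulting form separates on the rectangle, with eigenvalues $A_i(k,\sigma)-B_j(k)$. For $\sigma=0$ nothing is lost. Therefore
$$\xi(k^2)\ \ge\ \#\{(i,j):A_i(k,0)<B_j(k)\le A_i(k,\sigma)\}.\tag{1}$$

The frequencies, with multiplicity, are the solutions $k$ of $A_i(k,0)=B_j(k)$. Since $\sin^2\theta<\cosh^2\mu$ in the rectangle, $A_i(k,0)-B_j(k)$ is strictly decreasing in $k$. So each pair $(i,j)$ gives at most one frequency. To a frequency $k>0$ we attach its pair $(i,j)$ and the number
$$e=A_i(k,0)/k^2\in(0,e_1).$$

### The action curve

For $0\le e\le e_1$ define $\eta=\operatorname{dist}(e,\{0,1,e_1\})$ and
$$X(e)=\frac1\pi\int_0^{\pi/2}(e-\sin^2\theta)_+^{1/2}d\theta,\qquad Y(e)=\frac1\pi\int_0^{\mu_0}(\cosh^2\mu-e)_+^{1/2}d\mu .$$

**Lemma 3.** *On $[0,1)\cup(1,e_1)$ the functions $X,Y$ are smooth, with $X'>0$, $|dY/dX|<1$ and $d^2Y/dX^2\ne0$. Moreover:*

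- *as $e\to1$, $\ X'\asymp\log(1/\eta)$ and $|d^2Y/dX^2|\asymp\eta^{-1}\log^{-3}(1/\eta)$;*
- *as $e\to e_1$, $\ X'\asymp1$ and $|d^2Y/dX^2|\asymp\eta^{-1/2}$.*

*Proof.* Put $w(s)=(s(s-1)(s-e))^{-1/2}$ and
$$T=\int_0^{\min(e,1)}w,\qquad U=\int_{\max(e,1)}^{e_1}w,\qquad V=\int_{e_1}^\infty w .$$
The substitutions $s=\sin^2\theta$ and $s=\cosh^2\mu$ give $4\pi X'=T$ and $4\pi Y'=-U$. The substitution $s\mapsto e/s$ gives $T=U+V$. Hence
$$\frac{dY}{dX}=\frac VT-1\in(-1,0),\qquad\frac{d^2Y}{dX^2}=4\pi\,\frac{V'T-VT'}{T^3}.$$
In terms of the complete elliptic integral, $T=2\mathbf K(\sqrt e)$ for $e<1$ and $T=2e^{-1/2}\mathbf K(e^{-1/2})$ for $e>1$.

For $0\le e<1$, the identity $\partial_ew=w/(2(s-e))$ gives
$$U'/U>\frac1{2(e_1-e)}>V'/V .$$
So $V'T-VT'=V'U-VU'<0$. For $1<e<e_1$ we have $V'>0>T'$, so $V'T-VT'>0$.

Near $e=1$, $V$ is smooth and positive, while $T\asymp\log(1/\eta)$ and $|T'|\asymp1/\eta$. Near $e_1$, $T$ is smooth and positive, $V$ is bounded, and $V'\asymp\eta^{-1/2}$. ∎

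### Quantisation

Consider a real solution of $u''+k^2Pu=0$. Where $P>0$, define a continuous angle $\varphi$ by
$$u=r\cos\varphi,\qquad u'=-k\sqrt P\,r\sin\varphi,$$
normalised so that $|\varphi|<\pi/2$ before the first zero of $u$. We use two standard WKB estimates.

**(W1)** If $P>0$ on $[t_1,t_2]$, then
$$\Big|\varphi(t_2)-\varphi(t_1)-k\int_{t_1}^{t_2}\!\sqrt P\Big|\ll\frac1k\Big(\sup\frac{|P'|}{P^{3/2}}+\int_{t_1}^{t_2}\Big(\frac{|P''|}{P^{3/2}}+\frac{P'^2}{P^{5/2}}\Big)\Big).$$
Indeed, with $g=P'/(8kP^{3/2})$ one has $\varphi'=k\sqrt P\,(1-2g\sin2\varphi)$, and so
$$(\varphi-g\cos2\varphi)'=k\sqrt P-g'\cos2\varphi-4g^2k\sqrt P\sin^22\varphi .$$

**(W2)** Let $F$ range over a bounded subset of $C^\infty[-1,1]$, with $F(0)=0$ and $F'\ge1/2$. Suppose that $u''+D^2Fu=0$, $u(-1)>0$ and $u'(-1)\ge0$. Then, uniformly as $D\to\infty$,
$$\varphi(1)=D\int_0^1\sqrt F-\frac\pi4+O(1/D).$$
This is the Airy connection formula with error bounds [Ol, Ch. 11, Theorem 3.1]. The conditions at $-1$ make the Bi-component of $u$ exponentially small.

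**Lemma 4.** *Let $k$ be a large frequency, with data $(i,j)$ and $e$. Then*
$$(i,j)=k\,(X(e),Y(e))+O(\log k).\tag{2}$$
*Put $D=k\eta\sqrt{e_1-e}$, and let $\chi=1$ if $e<1$ and $\chi=0$ if $e>1$. If $D$ exceeds a constant $D_0$, then*
$$\big(i+\tfrac\chi4,\ j+\tfrac{1-\chi}4\big)=k\,(X(e),Y(e))+O(1/D).\tag{3}$$

*Proof.* With $t=\pi/2-\theta$ and $t=\mu$ respectively, the separated equations are $u''+k^2Pu=0$, where $P$ is
$$P_1=\sin^2t-(1-e)\ \text{ on }[0,\pi/2]\qquad\text{or}\qquad P_2=\sinh^2t-(e-1)\ \text{ on }[0,\mu_0].$$
Let $t_+$ be the right endpoint. For arbitrary $e\in(0,e_1)$, take the solution with $u(0)=1$ and $u'(0)=0$. We claim that for $D\ge D_0$,
$$\varphi(t_+)=k\int_0^{t_+}P_+^{1/2}-\tfrac\pi4\,\mathbf 1_{P(0)<0}+O(1/D).\tag{4}$$

If $P(0)<0$, let $t_*$ be the zero of $P$. Then $u>0$ and $u'\ge0$ on $[0,t_*]$. We apply (W2) to $F(x)=P(t_*+hx)/(hP'(t_*))$, with large parameter $kh^{3/2}P'(t_*)^{1/2}$, and then apply (W1) on $[t_*+h,t_+]$. If $P(0)>0$, we apply (W1) on $[0,t_+]$.

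With $h$ a small constant the error is $O(1/k)$, except in the following three limits. Here $c>0$ is small.

| Limit | $P'(t_*)$ | $h$ | On the range of (W1) |
|---|---|---|---|
| $P_1$, $e\to0$ | $\asymp\sqrt\eta$ | $c\sqrt\eta$ | $P\asymp\eta$, $P'\ll\sqrt\eta$, length $\ll\sqrt\eta$ |
| $P_1$ or $P_2$, $e\to1$ | $\asymp\sqrt\eta$ | $c\sqrt\eta$ | $P\asymp t^2+\eta$, $P'\ll t$ |
| $P_2$, $e\to e_1$ | $\asymp1$ | $c\eta$ | $P\asymp\eta$, $P'\ll1$, length $\ll\eta$ |

In each row the large parameter is $\asymp D$, and the error in (W1) is $O(1/D)$. This proves (4).

At a frequency, $u'(t_+)=0$ and $u$ has $i$ or $j$ zeros respectively. So $\varphi(t_+)=\pi i$ or $\pi j$, which gives (3).

For (2), note that when $D\ge D_0$, (4) shows that $u$ has $\frac k\pi\int P_+^{1/2}+O(1)$ zeros. The remaining $e$ form three intervals, on which $e\ll k^{-1}$, $|e-1|\ll k^{-1}$ and $e_1-e\ll k^{-2/3}$. Estimate (W1) applies directly to $P_2$ on the first and to $P_1$ on the third.

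In the other cases $k\int P_+^{1/2}$ varies by $O(\log k)$ on the interval. The number of zeros is monotone in $e$ by Sturm's theorem. It is known up to $O(1)$ at both endpoints, being $0$ for $P_1$ at $e=0$ and for $P_2$ at $e=e_1$. This gives (2). ∎

## 4. The resonant progression

**Lemma 5.** *There are absolute constants $c,C>0$ such that, for large $k$ and integers $0\le i<I\le\sqrt k$,*
$$A_i(k,0)\le(4i+1)k,\qquad A_i(k,\sigma)\ge(4i+1)k+c\,\sigma\sqrt{k/I}-CI^2 .$$

*Proof.* Let $\tilde A_i(s)$ be the eigenvalues of $-\partial_\theta^2+k^2\theta^2$ on $(0,\infty)$ with $u'(0)=su(0)$. The values of the parabolic cylinder function and its derivative at $0$ [DLMF, §12.2] give $\tilde A_i(s)=(4i+1+4\tau)k$, where $\tau\in[0,\frac12)$ solves
$$2\tan(\pi\tau)\,\frac{\Gamma(i+\tau+1)}{\Gamma(i+\tau+\frac12)}=\frac s{\sqrt k}.$$
The quotient of gamma functions is at most $\sqrt I$. Hence, for $k\ge\sigma^2$,
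$$\tilde A_i(0)=(4i+1)k,\qquad\tilde A_i(\sigma)\ge(4i+1)k+c\,\sigma\sqrt{k/I}.$$

We have $\tilde A_i(s)<4Ik<\pi^2k^2/4$. Neumann bracketing at $\pi/2$ and $\sin\theta\le\theta$ therefore give $A_i(k,s)\le\tilde A_i(s)$. It remains to prove $\tilde A_i(s)\le A_i(k,s)+O(I^2)$.

Let $u$ be a real unit vector in the span of the eigenfunctions for $A_0(k,s),\dots,A_i(k,s)$, and put $v=k^2\sin^2\theta$. Since $v(0)=v'(0)=v'(\pi/2)=u'(\pi/2)=0$, integration by parts gives
$$(4Ik)^2\ge\|-u''+vu\|^2=\|u''\|^2+\|vu\|^2+2\int vu'^2-\int v''u^2 .$$
As $|v''|\le2k^2$, it follows that $\int u^2\sin^4\theta\ll I^2/k^2$.

Fix a smooth cutoff $0\le\psi\le1$, equal to $1$ near $0$ and to $0$ near $\pi/2$. Then
$$\|\psi u\|^2=1-O(I^2/k^2),\qquad\|(\psi u)'\|^2=\int\psi^2u'^2-\int\psi\psi''u^2 .$$
Also $\theta^2-\sin^2\theta\ll\sin^4\theta$ on $[0,\pi/2]$. So the oscillator's Rayleigh quotient at $\psi u$ is at most $A_i(k,s)+O(I^2)$. The min–max principle finishes the proof. ∎

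Write $2\alpha/\pi=p/q$ with positive integers $p,q$, and put $\omega=\pi/(4qb)$.

**Proposition 6.** *There are $c_1,C_1>0$, depending only on $\alpha$, with the following property. For large $K$ put*
$$I=\lfloor c_1\sigma^{2/5}K^{1/5}\rfloor,\qquad\delta=C_1I^2/K .$$
*If $K\le N\le2K$ and $N\equiv p\pmod{4q}$, then $\xi(k^2)\ge I/q$ for all $k\in[\omega N+\delta/2,\ \omega N+\delta]$.*

*Proof.* Let $\varphi(k,a)$ be the angle at $\mu_0$ of the solution of $u''+(k^2\cosh^2\mu-a)u=0$ with $u(0)=1$, $u'(0)=0$. By Sturm's theorem, $B_j(k)>a$ if and only if $\varphi(k,a)>\pi j$. Since $\int_0^{\mu_0}d\mu/\cosh\mu=\alpha$, (W1) gives
$$\varphi(k,a)=kb-\frac{\alpha a}{2k}+O\Big(\frac{a^2}{k^3}+\frac1k\Big)\qquad(0\le a\le k^2/2).$$

For each integer $l$ with $0\le ql<I$, put $i=ql$ and $j=(N-p)/(4q)-pl$. Then $j$ is a nonnegative integer, and
$$\omega Nb-\tfrac\alpha2(4i+1)=\pi j .$$
Consequently, for $0\le t\le k$,
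$$\varphi\big(k,(4i+1)k+t\big)=\pi j+b(k-\omega N)-\frac{\alpha t}{2k}+O(I^2/K).$$

Choose $C_1$ so large that this exceeds $\pi j$ at $t=0$. Then choose $C_2$ so large that it is less than $\pi j$ at $t=C_2I^2$. This gives
$$(4i+1)k<B_j(k)\le(4i+1)k+C_2I^2 .$$
Finally, $\sigma\sqrt{K/I}\ge c_1^{-5/2}I^2$. For small $c_1$, Lemma 5 thus gives $A_i(k,0)<B_j(k)\le A_i(k,\sigma)$. There are at least $I/q$ values of $l$, so (1) applies. ∎

## 5. The Cesàro mean and the proof of Theorem A

**Proposition 7.** *For large $K$ and $0<\delta\le K^{-1/2}$,*
$$\frac1K\sum_{K\le N\le2K}\#\{\text{frequencies in }[\omega N,\omega N+\delta]\}\ \ll\ \delta K+K^{3/8}\log^2K .$$

*Proof.* We count the corresponding triples $(N,i,j)$. Put $\eta_0=K^{-5/8}$.

*Frequencies with $\eta\le\eta_0$.* By (2), the point $(i,j)$ lies within $O(\log K)$ of the set $\{\omega N(X(e),Y(e)):\eta\le\eta_0\}$. By Lemma 3, this set consists of three arcs of length $O(K\eta_0\log K)$. So each $N$ contributes $O(K^{3/8}\log^2K)$.

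*Frequencies with $\eta\ge\eta_0$.* Here $D\gg K^{1/16}$, so (3) applies. Divide this range of $e$ dyadically into $O(\log K)$ intervals, on each of which $\eta$ varies by at most a factor $2$.

Fix one interval and enlarge it at each end by $\frac14\min\eta$. Over the enlarged interval, the curve $4\omega(X,Y)$ is the graph of a function $f$ on an interval $\mathcal I$. By Lemma 3, $f$ satisfies the hypotheses of Lemma 2 with $C_0=O(1)$ and the following parameters, where $L=\log(1/\eta)$.

| Location of $e$ | $\ell$ | $\rho$ | $D$ |
|---|---|---|---|
| near $1$ | $\ll\eta L$ | $\asymp\eta^{-1}L^{-3}$ | $\asymp K\eta$ |
| near $e_1$ | $\ll\eta$ | $\asymp\eta^{-1/2}$ | $\asymp K\eta^{3/2}$ |
| elsewhere | $\ll\eta$ | $\asymp1$ | $\asymp K\eta$ |

In every case
$$\rho\gg1,\qquad\rho D\gg K\eta\gg K^{3/8},\qquad\ell/D\ll K^{-1}\eta^{-1/2}\ll K^{-11/16}.$$

Put $u=4i+\chi$ and $v=4j+1-\chi$. By (3),
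$$(u,v)=N\cdot4\omega\,(X(e),Y(e))+O(\delta+1/D).$$
The enlargement adds a margin $\gg\eta_0$ to $\mathcal I$, and this is much larger than $1/K$. Hence $u/N\in\mathcal I$, and $|v-Nf(u/N)|\ll\delta+1/D$.

Apply Lemma 2 with $Q=K$ and tolerance $O(\delta+1/D)$. It bounds the number of triples for this interval by
$$O\big(\delta\ell K^2+K^{21/16}\log^2K\big).$$
The lengths $\ell$ have bounded sum. After summing and dividing by $K$, this range contributes $O(\delta K+K^{5/16}\log^3K)$. ∎

*Proof of Theorem A.* Take $I$ and $\delta$ from Proposition 6. Then $\delta K\asymp I^2\asymp\sigma^{4/5}K^{2/5}$. Since $2/5>3/8$, the bound in Proposition 7 is $O(I^2)$ for large $K$.

A positive proportion of the integers $N\in[K,2K]$ satisfy $N\equiv p\pmod{4q}$. For one of them, $[\omega N,\omega N+\delta]$ therefore contains $O(I^2)$ frequencies.

Apply Lemma 1 to $[(\omega N+\delta/2)^2,(\omega N+\delta)^2]$, with $W\asymp I^2$, $M\asymp I^2$ and $J=I/q$. We obtain an index $n$ with
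$$d_n(\sigma)\gg I\gg\sigma^{2/5}K^{1/5}.$$
Weyl's law gives $n\ll K^2$. Taking $K$ to be a small multiple of $\sqrt m$ proves the theorem. ∎

## 6. Annuli

Write $d_n(\sigma;R)$ for the gaps of $\{1<|z|<R\}$.

**Proposition 8.** *Fix $\sigma>0$ and $\beta=\pi p/q\in(0,\pi/2)$, with $p,q$ positive integers. For every large integer $K$ there are $R=\sec\beta+O(K^{-1/3})$ and $n\ll K^2$ such that*
$$d_n(\sigma;R)\gg K^{1/9}/\log K .$$

In this section, constants may depend on $\sigma$ and $\beta$. The sign $\equiv$ means congruence modulo $\pi$.

### Bessel functions

Let $H_\nu=J_\nu+\mathrm iY_\nu$, and let $\phi_\nu(x)$ be a continuous argument of $H_\nu'(x)$. The Wronskian and Bessel's equation give
$$\operatorname{Im}(\overline{H_\nu}H_\nu')=\frac2{\pi x},\qquad\phi_\nu'(x)=\frac{2(1-\nu^2/x^2)}{\pi x|H_\nu'(x)|^2}.\tag{5}$$

We use the following consequences of (5) and the classical expansions [DLMF, §§10.17, 10.19, 10.20]. In (B1)–(B3), $x\asymp K$ and $\nu$ is an integer with $0\le\nu\ll K$.

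**(B1)** We always have $\phi_\nu'(x)=O(1)$. If $\nu\le x-K^{1/3}$, then $\phi_\nu'(x)\asymp(1-\nu^2/x^2)^{1/2}$.

**(B2)** If $\nu\ge x+\frac12K^{1/3}\log K$, then $\phi_\nu(x)\equiv\pi/2+O(K^{-2})$.

**(B3)** If $\nu/x$ stays in a compact subset of $(0,1)$, then $\phi_\nu(x)\equiv G(\nu,x)+O(1/K)$, where
$$G(\nu,x)=\sqrt{x^2-\nu^2}-\nu\arccos(\nu/x)+\pi/4 .$$

**(B4)** Put $\kappa=(K/2)^{1/3}$. Uniformly for $(z,\zeta)$ in compact subsets of $\mathbb C^2$,
$$\kappa H_{K+\kappa\zeta}(K-\kappa z)=(\operatorname{Ai}-\mathrm i\operatorname{Bi})(z+\zeta)+O(K^{-2/3}).$$
Both sides are holomorphic, so Cauchy's estimates give the same error for derivatives in $z$ and $\zeta$.

We also use Weyl's law for the Neumann disc; see [GWW, §6] for a stronger statement.

**(B5)** The number of Neumann frequencies of the unit disc up to $y$ is $y^2/4+y/2+O(y^{2/3})$. The positive ones are the positive zeros of $J_\nu'$, $\nu\in\mathbb Z$.

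For angular momentum $\pm\nu$, consider the radial problem with $u'(1)=su(1)$ and $u'(R)=0$. It has eigenvalue $k^2>0$ exactly when
$$\phi_\nu(kR)\equiv\phi_\nu^s(k):=\arg\big(H_\nu'(k)-\tfrac skH_\nu(k)\big).\tag{6}$$

### Proof of Proposition 8

**Step 1: a resonance at an inflection point.** Let $\Theta=\arg(-\operatorname{Ai}'+\mathrm i\operatorname{Bi}')$. Then
$$\Theta'(z)=\frac z{\pi(\operatorname{Ai}'(z)^2+\operatorname{Bi}'(z)^2)} .$$
This is positive for $z>0$ and tends to $0$ at $0$ and at $+\infty$. So there is $z_*>0$ with $\Theta'(z_*)>0$ and $\Theta''(z_*)=0$. Put
$$x_0=K-\kappa z_*,\qquad\gamma=\Theta'(z_*)/\kappa\asymp K^{-1/3}.$$

Let $2\le I\le K^{1/9}$. By (B4) and Taylor's formula, for $|h|\le I$ and $|t|\le2$,
$$\phi_{K+h}(x_0+t)\equiv\phi_K(x_0)+\gamma(h-t)+O(I^3/K).$$

We have $\partial_\nu G=-\arccos(\nu/x)$ and $\partial_xG=(1-\nu^2/x^2)^{1/2}$. In the range of (B3), the second derivatives of $G$ are $O(1/K)$. By changing $K/\cos(\beta-\gamma)$ by $O(1)$, we find $y_0$ with
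$$G(K,y_0)\equiv\phi_K(x_0),\qquad\arccos(K/y_0)=\beta-\gamma+O(1/K).$$
Put $g=\partial_xG(K,y_0)\asymp1$. If $h\in q\mathbb Z$, then $h\beta\equiv0$. So for such $h$ with $|h|\le I$, and for $|t|,|t'|\le2$,
$$\phi_{K+h}(y_0+t')-\phi_{K+h}(x_0+t)\equiv gt'+\gamma t+O(I^3/K).\tag{7}$$

The linear part vanishes along the family
$$x_t=x_0+t,\qquad y_t=y_0-\gamma t/g,\qquad R_t=y_t/x_t\qquad(0\le t\le1).$$
Note that $R_t=\sec\beta+O(K^{-1/3})$.

**Step 2: the spectral shift.** Let $\nu=K+h$ with $h\in q\mathbb Z$ and $|h|\le I$. Let $k=x_t+\tau$ with $0\le\tau\le K^{-2/3}$. By (7),
$$\phi_\nu(kR_t)-\phi_\nu(k)\equiv(gR_t+\gamma)\tau+O(I^3/K).\tag{8}$$

By (B4), $|H_\nu(k)|\asymp K^{-1/3}$ and $|H_\nu'(k)|\asymp K^{-2/3}$. So (5) gives
$$\partial_s\phi_\nu^s(k)=\frac2{\pi k^2\,|H_\nu'(k)-\frac skH_\nu(k)|^2}\asymp K^{-2/3}\qquad(0\le s\le\sigma).$$
Thus, as $s$ runs over $(0,\sigma)$, the difference $\phi_\nu^s(k)-\phi_\nu(k)$ takes every value in $(0,c_0K^{-2/3})$, for some $c_0>0$.

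Put $\delta=c_1K^{-2/3}$ and $I=c_2K^{1/9}$, choosing first $c_1$ and then $c_2$ small. For $\delta/2\le\tau\le\delta$, the right side of (8) then lies in $(0,c_0K^{-2/3})$. By (6), $k^2$ is a radial eigenvalue for some $s\in(0,\sigma)$.

That eigenvalue is strictly increasing in $s$. It is therefore below $k^2$ at $s=0$ and above $k^2$ at $s=\sigma$. Imposing the Robin condition on the outer circle raises it further. So each such $\nu$ contributes at least $1$ to $\xi(k^2)$, and every other angular momentum contributes a nonnegative amount. For the annulus of outer radius $R_t$, and every $t\in[0,1]$, we conclude that
$$\xi(k^2)\gg K^{1/9}\qquad\text{for }k\in[x_t+\delta/2,\ x_t+\delta].\tag{9}$$

**Step 3: the mean number of frequencies.** Let $M(t)$ be the number of frequencies of this annulus in the window $[x_t,x_t+\delta]$. We claim that
$$\int_0^1M(t)\,dt\ll K^{1/3}\log K.\tag{10}$$
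It suffices to count $\nu\ge0$. Only $\nu\le y_0+1$ can occur, since radial eigenvalues are at least $\nu^2/R_t^2$.

First we show that each $\nu$ gives at most one frequency in the window. Put $\Phi(k)=\phi_\nu(kR_t)-\phi_\nu(k)$. At a frequency $k$ there is $Z=\operatorname{Re}(cH_\nu)$ with $|c|=1$ and $Z'(k)=Z'(kR_t)=0$. At these two points, (5) gives $x\phi_\nu'(x)=\frac\pi2(x^2-\nu^2)Z(x)^2$. Since $(x^2Z'^2+(x^2-\nu^2)Z^2)'=2xZ^2$, we get
$$k\Phi'(k)=\pi\int_k^{kR_t}xZ^2\,dx>0 .$$
So $\Phi$ crosses $\pi\mathbb Z$ only upwards. By (B1) it varies by $O(\delta)$ on the window, so it crosses at most once.

We now split into three ranges of $\nu$.

*(i) $|\nu-K|\le K^{1/3}\log K$, or $\nu\ge y_0-K^{1/3}\log K$.* These values contribute $O(K^{1/3}\log K)$ for each $t$.

*(ii) $\nu<K-K^{1/3}\log K$.* A frequency in the window forces $\Psi(t)=\phi_\nu(y_t)-\phi_\nu(x_t)$ to lie within $O(\delta)$ of $\pi\mathbb Z$. By (B1),
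$$(1-\nu/K)^{1/2}\ll-\Psi'(t)=\frac\gamma g\,\phi_\nu'(y_t)+\phi_\nu'(x_t)\ll1 .$$
So this happens for a set of $t$ of measure $O(\delta(1-\nu/K)^{-1/2})$. The sum over $\nu$ is $O(\delta K)$.

*(iii) The remaining $\nu$.* If $k$ is a frequency in the window, (B2) gives $\phi_\nu(kR_t)\equiv\pi/2+O(K^{-2})$. By (B1), $\phi_\nu'\gg K^{-1/3}$ on $[y_0-1,y_0+1]$. So $kR_t$ is within $O(K^{-5/3})$ of a zero of $J_\nu'$, and $y_t$ is within $O(\delta)$ of that zero.

The point $y_t$ moves at constant speed $\asymp K^{-1/3}$. Each zero therefore accounts for a set of $t$ of measure $O(\delta K^{1/3})$. All the zeros concerned lie in one interval of length $O(K^{-1/3})$, so by (B5) there are $O(K^{2/3})$ of them in total. This range also contributes $O(\delta K)$.

Since $\delta K\ll K^{1/3}$, this proves (10).

**Step 4: conclusion.** Choose $t$ with $M(t)\ll K^{1/3}\log K$. By (9), Lemma 1 applies with $W\asymp K^{1/3}$, $J\asymp K^{1/9}$ and $M\asymp K^{1/3}\log K$. It gives an index $n$ with $d_n(\sigma;R_t)\gg K^{1/9}/\log K$ and $\lambda_n(0)\ll K^2$. The annuli are uniformly bi-Lipschitz equivalent to a fixed one, so Weyl's law gives $n\ll K^2$. ∎

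### Proof of Theorem B

For integers $m\ge1$ let
$$\mathcal U_m=\{R>1:\ d_n(1/m;R)>n^{1/18}/\log^2n\ \text{ for some }n>m\}.$$
Each eigenvalue is continuous in $R$, so $\mathcal U_m$ is open.

Apply Proposition 8 with $\sigma=1/m$. The index $n$ it produces tends to infinity with $K$, because each individual gap is locally bounded in $R$. Since $n\ll K^2$, we have $n^{1/18}/\log^2n\ll K^{1/9}/\log^2K$. So the radius it produces lies in $\mathcal U_m$ for large $K$.

Thus the closure of $\mathcal U_m$ contains $\sec\beta$ for every $\beta\in\pi\mathbb Q\cap(0,\pi/2)$, and $\mathcal U_m$ is dense. By Baire's theorem, $\bigcap_m\mathcal U_m$ is a dense $G_\delta$ set. Since $d_n(\sigma;R)$ increases with $\sigma$, every $R$ in this set has the stated property for all $\sigma>0$. ∎

## References

[BSS] R. Band, H. Schanz, G. Sofer, *Differences between Robin and Neumann eigenvalues on metric graphs*, arXiv:2212.12531.

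[CdV] Y. Colin de Verdière, *On the remainder in the Weyl formula for the Euclidean disk*, Sémin. Théor. Spectr. Géom. 29 (2010–2011), 1–13.

[DLMF] *NIST Digital Library of Mathematical Functions*, dlmf.nist.gov.

[FL] R. L. Frank, S. Larson, *Spectral asymptotics for Robin Laplacians on Lipschitz sets*, arXiv:2410.22238.

[GN] E. D. Galkovskii, A. I. Nazarov, *On the trace formula for higher-order ODO*, arXiv preprint, May 2019.

[GWW] J. Guo, W. Wang, Z. Wang, *An improved remainder estimate in the Weyl formula for the planar disk*, J. Fourier Anal. Appl. 25 (2019); arXiv:1705.07308.

[Ha] A. Hassell, *Ergodic billiards that are not quantum unique ergodic*, Ann. of Math. 171 (2010).

[Hu] M. N. Huxley, *The rational points close to a curve*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 21 (1994), 357–375.

[Ol] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[RW1] Z. Rudnick, I. Wigman, *On the Robin spectrum for the hemisphere*, arXiv:2008.12964.

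[RW2] Z. Rudnick, I. Wigman, *On the Robin spectrum for the equilateral triangle*, arXiv:2201.01117.

[RWY] Z. Rudnick, I. Wigman, N. Yesha, *Differences between Robin and Neumann eigenvalues*, Comm. Math. Phys. 388 (2021); arXiv:2008.07400.
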